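\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[all]{xy}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ml}{ml}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\diff}{diff}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Homog}{Homog}
\DeclareMathOperator{\SymLin}{SymLin}
\DeclareMathOperator{\colim}{colim}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\wcal}{\mathcal{W}}
\newcommand{\WTop}{\mathcal{W}\mathrm{Top}}
\newcommand{\devcat}{\Sigma_n\ltimes(\mathcal{W}_n\mathrm{Top})}
\newcommand{\nexs}{n\text{-exs}}
\newcommand{\nhomog}{n\text{-homog}}
\newcommand{\stable}{\mathrm{stable}}

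\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Capturing Goodwillie's Derivative without Differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Barnes and Eldred showed that the derivative is a Quillen equivalence between $n$-homogeneous functors of based spaces and a category of equivariant spectra. The existing extensions of this classification to other unstable targets assume that sequential colimits commute with finite limits, which already fails for $p$-complete spaces. We prove the classification, and deloop the Taylor tower, for every pointed presentable target in which filtered colimits commute with finite \emph{products}. In particular, the Quillen equivalence holds for every Bousfield localisation of spaces. For an arbitrary presentable target, we show that all the excisive approximations are left exact as soon as the first one is. We also give a presentable target for which the classification fails in every degree $n\geq 2$.
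\end{abstract}

\tableofcontents

\section{Introduction}

Goodwillie's calculus \cite{G} resolves a functor into homogeneous layers, and it is effective because these layers are classified by stable data. Barnes and Eldred \cite[Theorem 6.6]{BE} expressed this classification as a single Quillen equivalence. Its right adjoint is the derivative $\diff_n$, which takes a functor of based spaces to an object of a category $\devcat$ of equivariant spectra.

Behind this theorem is the fact that sequential homotopy colimits of spaces commute with finite homotopy limits. Targets with this property are called differentiable. The property is easily lost, for example by completing at a prime. In this paper we show that finite products can take the place of finite limits, and that some hypothesis on the target must remain.

\subsection{Recent history and context}

For any presentable target $\dcal$, a functor $F\colon\ccal\to\dcal$ has a universal $n$-excisive approximation $P_nF$. One calls $F$ $n$-homogeneous if $F\simeq P_nF$ and $P_{n-1}F\simeq *$. The classification asserts that the functors of Figure \ref{fig:class} are inverse equivalences. The right hand category consists of symmetric multilinear functors to spectra in $\dcal$.

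\begin{figure}[H]
\[
\xymatrix@C+1cm{
\Homog_n(\ccal,\dcal)\ar@<3pt>[r]^-{\partial_n} &
\SymLin_n(\ccal,\Sp(\dcal))\ar@<3pt>[l]^-{\Psi}}
\qquad
(\Psi M)(X)=\Omega^\infty\big(M(X,\dots,X)_{h\Sigma_n}\big)
\]
\caption{The classification of homogeneous functors}\label{fig:class}
\end{figure}

Lurie \cite[Section 6.1]{HA} proves this for differentiable $\dcal$. Biedermann and R\"ondigs \cite{BR} and Taggart \cite{T2} construct homogeneous model structures under model categorical forms of the same hypothesis. It is also a standing assumption in the recent work of Blans and Blom \cite{BB1,BB2}. Pereira \cite{P} constructs $P_n$ without it, by transfinite iteration. He points out that it is unclear how to adapt Goodwillie's delooping argument to that construction, and he restores the hypothesis in order to deloop.

The closest work on localised targets is Taggart's local orthogonal calculus \cite{T1}. For a general set of maps $S$, his homogeneous model structure is a left Bousfield localisation of the ordinary homogeneous one, and he shows that it is Quillen equivalent to local spectra with an $O(n)$-action. His formula for the local polynomial approximation assumes that local spaces are closed under sequential homotopy colimits. His alternative constructions use right properness and apply to nullifications.

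Here both the tower and the notion of homogeneity are formed within the target. The distinction matters: a homogeneous functor to $p$-complete spaces need not be homogeneous as a functor to spaces (Remark \ref{rmk:nothomog}).

\subsection{Extending the classification}

We call a pointed presentable $\infty$-category weakly differentiable if the linearisation of a reduced functor commutes with taking the product with a fixed object (Definition \ref{def:weak}). This holds in the differentiable case. It also holds whenever filtered colimits commute with finite products. It therefore covers all Bousfield localisations of spaces, and coaugmented cocommutative coalgebras in any presentably symmetric monoidal $\infty$-category.

Our main result, Theorem \ref{thm:main}, says that for every such target Figure \ref{fig:class} is an equivalence. It also says that, on reduced functors, $P_n$ is left exact, the derivatives detect the $P_n$-equivalences and the Taylor tower is a tower of principal fibrations. From it we obtain the Quillen equivalence of Figure \ref{fig:quillen} for every set $S$ of maps of spaces (Theorem \ref{thm:quillen}). Both model structures are proper, even though $S$-local spaces need not be right proper. The case $S=\emptyset$ is the theorem of Barnes and Eldred, which we use when passing to model categories.

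\begin{figure}[H]
\[
\xymatrix@C+2.5cm{
\devcat^S_{\stable}\ar@<3pt>[r]^-{(-)/\Sigma_n\circ\,\text{map-diag}^*} &
\WTop^S_{\nhomog}\ar@<3pt>[l]^-{\diff_n}}
\]
\caption{The local Quillen equivalence}\label{fig:quillen}
\end{figure}

Two further results mark out the range of the theory. Theorem \ref{thm:criterion} gives a necessary and sufficient condition on a presentable target for every $P_n$ to be left exact on all functors: it is enough that $P_1$ be left exact on functors from finite based spaces. Theorem \ref{thm:counter} gives a pointed presentable target for which the $n$-homogeneous functors are not stable for any $n\geq2$. We assume presentability throughout, which Lurie does not, and we do not claim that weak differentiability is necessary for the classification alone.

The proof rests on a relative Hurewicz theorem for derivatives, used in the manner of Serre's theory modulo a class. Two of its ingredients have precedents. Anel, Biedermann, Finster and Joyal \cite[Theorem 3.5.2]{ABFJ} deloop the tower of a space-valued functor by applying $P_n$ to a cofibre. We borrow this idea, but form the cofibre after stabilising. The filtration of Lemma \ref{lem:filtration} is what the chain rule of Arone and Ching \cite{AC} and Blans and Blom \cite{BB1} predicts for $\Sigma^\infty F$. We give a direct proof of it.

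\subsection{Organisation}

Section \ref{sec:background} recalls the differentiable theory and establishes the properties of the derivative that hold for all presentable targets. Section \ref{sec:weak} introduces weak differentiability. We prove the Hurewicz theorem in Section \ref{sec:hurewicz} and the classification in Section \ref{sec:main}. The model structures and the Quillen equivalence are constructed in Section \ref{sec:quillen}. The criterion for left exactness and the counterexample are in Section \ref{sec:range}.

\section{Functors with presentable target}\label{sec:background}

\subsection{Background from Goodwillie calculus}

We use $\infty$-categories as in Lurie \cite{HTT,HA}. Throughout, $\ccal$ is small with finite colimits and a terminal object $*$, and $\dcal$ is presentable. Both are pointed unless we say otherwise. We write $\scal_*$ for based spaces, $\wcal$ for finite based spaces and $\Sigma^\infty\colon\dcal\rightleftarrows\Sp(\dcal)\colon\Omega^\infty$ for the stabilisation. A functor is \textbf{left exact} if it preserves finite limits.

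A functor $F\colon\ccal\to\dcal$ is \textbf{$n$-excisive} if it takes strongly cocartesian $(n+1)$-cubes to cartesian cubes. These functors are the local objects for a set of maps, so there is a reflection $P_n$ onto them. The functor $P_0F$ is constant at $F(*)$, so $(P_nF)(*)\simeq F(*)$. We call $F$ \textbf{reduced} if $F(*)\simeq*$, and we write $D_nF$ for the fibre of $P_nF\to P_{n-1}F$. Composition with $\Omega^\infty$ preserves $n$-excisive functors. Hence composition with $\Sigma^\infty$ preserves $P_n$-equivalences.

Let $T$ be a non-empty finite set. A functor $H\colon\ccal^T\to\dcal$ is \textbf{multi-reduced} if it is reduced in each variable. It is \textbf{multilinear} if it is also $1$-excisive in each variable. By \cite[Proposition 1.4.2.22]{HA}, $\Omega^\infty$ identifies multilinear functors to $\Sp(\dcal)$ with multilinear functors to $\dcal$. For any $H$, let $\ml(H)\colon\ccal^T\to\Sp(\dcal)$ be the universal multilinear functor with a map $H\to\Omega^\infty\ml(H)$. Thus $\ml$ preserves colimits and $\ml(H)=\ml(\Sigma^\infty H)$.

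If $H$ is independent of some variable then $\ml(H)=0$. A functor with stable target is naturally the sum of a multi-reduced functor and of functors that are each independent of some variable. Therefore $\ml$ depends only on the multi-reduced summand.

\begin{definition}
For $F\colon\ccal\to\dcal$ put $F^\vee(X_1,\dots,X_n)=F(X_1\vee\dots\vee X_n)$. The \textbf{cross effect} $\crs_nF\to F^\vee$ is the total fibre of the cube obtained by collapsing wedge summands. The \textbf{$n^{th}$ derivative} of $F$ is the symmetric multilinear functor $\partial_nF=\ml(\crs_nF)$.
\end{definition}

If $F$ is $n$-excisive then $\crs_nF$ is multilinear and $\crs_{n+1}F\simeq*$; see \cite[Proposition 6.1.3.22]{HA}. We call $\dcal$ \textbf{differentiable} if its sequential colimits commute with finite limits. The following results are due to Goodwillie \cite{G} and, in this generality, to Lurie \cite[Sections 6.1.1--6.1.4]{HA}. Our arguments apply them to presheaves of based spaces and to stable targets.

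\begin{theorem}\label{thm:classical}
Let $\dcal$ be differentiable and $n\geq1$.
\begin{enumerate}
\item The functor $P_n$ is left exact. For multi-reduced $H\colon\ccal^T\to\dcal$,
\[
\Omega^\infty\ml(H)\big((X_t)_{t}\big)\simeq\colim_r\Omega^{r|T|}H\big((\Sigma^rX_t)_{t}\big).
\]
\item If $H\colon\ccal^n\to\dcal$ is multi-reduced, then $P_{n-1}$ of $X\mapsto H(X,\dots,X)$ is trivial.
\item The functors of Figure \ref{fig:class} are inverse equivalences.
\item A map of reduced functors is a $P_n$-equivalence if and only if it is a $\partial_k$-equivalence for $1\leq k\leq n$.
\end{enumerate}
\end{theorem}

Part (4) follows by induction from (3), the equivalence $\partial_nF\simeq\partial_nP_nF$ \cite[Remark 6.1.3.23]{HA} and the fact that $P_nF$ is the fibre of a natural map from $P_{n-1}F$ to an $n$-homogeneous functor \cite[Theorem 6.1.2.4]{HA}.

Write $T_nF(X)=\lim_{\emptyset\neq U\subseteq\{0,\dots,n\}}F(X*U)$, where $X*U$ is the join. Let $T_n^\kappa$ be the transfinite iterate of $\mathrm{Id}\to T_n$, with colimits at limit ordinals. This construction of $P_n$ is due to Pereira \cite{P}.

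\begin{lemma}\label{lem:transfinite}
Let $\ccal$ and $\dcal$ be not necessarily pointed. The map $F\to T_nF$ is a $P_n$-equivalence, and $P_nF\simeq T_n^\kappa F$ if $\dcal$ is $\kappa$-compactly generated.
\end{lemma}

\begin{proof}
The Yoneda embedding into presheaves on the $\kappa$-compact objects is fully faithful and preserves limits and $\kappa$-filtered colimits. The first claim holds for presheaves \cite[Section 6.1.1]{HA}, so it holds for $\dcal$. Hence $F\to T_n^\kappa F$ is a $P_n$-equivalence. For a strongly cocartesian $(n+1)$-cube $\mathcal X$ and any $G$, the map $G(\mathcal X)\to T_nG(\mathcal X)$ factors through a cartesian cube \cite[Lemma 6.1.1.26]{HA}. So $T_n^\kappa F(\mathcal X)$ is a $\kappa$-filtered colimit of cartesian cubes, and is cartesian.
\end{proof}

\subsection{The stable derivative}\label{subsec:derivative}

Fix a presentation of $\dcal$ as a reflective full subcategory of $\pcal=\Fun(\mathcal A^{op},\scal_*)$ with $\mathcal A$ small. Then $\Sp(\dcal)$ is a reflective stable subcategory of $\Sp(\pcal)=\Fun(\mathcal A^{op},\Sp)$. The reflection
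\[
\ell\colon\Sp(\pcal)\longrightarrow\Sp(\dcal)
\]
is exact, being a left adjoint between stable categories. We mark constructions performed in $\pcal$ with that letter. Limits, and so cross effects, agree in $\dcal$ and $\pcal$. By their universal properties, on $\dcal$-valued functors we have
\[
\Sigma^\infty=\ell\,\Sigma^\infty_\pcal,\qquad \ml=\ell\ml^\pcal,\qquad \partial_n=\ell\,\partial_n^\pcal .
\]

\begin{lemma}\label{lem:basic}
The following hold for every pointed presentable $\dcal$.
\begin{enumerate}
\item The functor $\ml$ is left exact on multi-reduced functors. Hence $\partial_n$ is left exact, and $P_1=\Omega^\infty\ml$ is left exact on reduced functors.
\item For $B\colon\ccal\to\Sp(\dcal)$, the counit induces an equivalence $\partial_n(\Omega^\infty B)\simeq\partial_nB$.
\item A map $f$ of reduced $n$-excisive functors is an equivalence if $\partial_kf$ is one for $1\leq k\leq n$.
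\end{enumerate}
\end{lemma}

\begin{proof}
In $\pcal$, parts (1) and (2) follow from the formula of Theorem \ref{thm:classical}(1), since sequential colimits there commute with finite limits and with $\Omega^\infty$. Applying the exact functor $\ell$ gives them in $\dcal$.

For (3), let $K$ be the fibre of $f$, so that $\partial_kK=0$ for $k\leq n$. Suppose that $K$ is $m$-excisive with $1\leq m\leq n$. Then $\crs_mK$ is multilinear, so $\crs_mK\simeq\Omega^\infty\partial_mK\simeq*$. Hence $\partial_m^\pcal K=0$, and $K\to P^\pcal_{m-1}K$ is an equivalence by Theorem \ref{thm:classical}(4). Thus $K$ is $(m-1)$-excisive. Descending from $m=n$ gives $K\simeq*$. Each $\partial_k^\pcal f$ therefore has zero fibre and is an equivalence. Now apply Theorem \ref{thm:classical}(4) to $f$ in $\pcal$.
\end{proof}

Write $\otimes$ for the objectwise smash product of $\Sp(\pcal)$.

\begin{lemma}\label{lem:smash}
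Let $T_1,\dots,T_k$ be non-empty subsets of $T$, and let $H_i\colon\ccal^{T_i}\to\Sp(\pcal)$ be multi-reduced. Regard $\bigotimes_iH_i$ as a functor on $\ccal^T$. Then $\ml^\pcal(\bigotimes_iH_i)$ is naturally $\bigotimes_i\ml^\pcal(H_i)$ if the $T_i$ partition $T$, and is zero otherwise.
\end{lemma}

\begin{proof}
The first case follows from the colimit formula, as $\otimes$ preserves colimits in each variable. If the $T_i$ do not cover $T$, the functor is independent of a variable. If a variable occurs in two factors, the linearisation in that variable vanishes by Theorem \ref{thm:classical}(2).
\end{proof}

\section{Weakly differentiable categories}\label{sec:weak}

In this section we state our hypothesis, give examples and derive the one consequence of it that the classification needs.

\subsection{Definition and examples}

We identify objects of $\dcal$ with constant functors.

\begin{definition}\label{def:weak}
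A pointed presentable $\infty$-category $\dcal$ is \textbf{weakly differentiable} if, for every reduced $F\colon\wcal\to\dcal$ and every $Z\in\dcal$, the map $F\times Z\to P_1F\times Z$ is a $P_1$-equivalence.
\end{definition}

If $\dcal$ is differentiable then $P_1$ is left exact, so $\dcal$ is weakly differentiable. The new examples come from the next lemma.

\begin{lemma}\label{lem:basechange}
Let $\ccal$ and $\dcal$ be not necessarily pointed, let $F\colon\ccal\to\dcal$ and put $Y=F(*)$. If base change along $Z\to Y$ preserves filtered colimits, then $F\times_YZ\to P_nF\times_YZ$ is a $P_n$-equivalence.
\end{lemma}

\begin{proof}
The functor $T_n$ preserves limits and fixes constant functors. So for any $G$ over $Y$, the base change of $G\to T_nG$ is the $P_n$-equivalence $G\times_YZ\to T_n(G\times_YZ)$. By hypothesis, the base change of $F\to T_n^\kappa F$ is a transfinite composite of such maps. Lemma \ref{lem:transfinite} completes the proof.
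\end{proof}

\begin{example}
Taking $Y=*$, we see that $\dcal$ is weakly differentiable if filtered colimits commute with finite products. This includes the pointed objects of any cartesian closed presentable $\infty$-category. One such category is that of cocommutative coalgebras in a presentably symmetric monoidal $\infty$-category. It is presentable \cite[Section 3.1]{Ell}, its product is the tensor product and its colimits are the underlying ones.
\end{example}

\begin{example}\label{ex:local}
Let $S$ be a set of maps of unbased spaces. A space $Z$ is \textbf{$S$-local} if $\Map(s,Z)$ is an equivalence for all $s\in S$. If $Z$ is local then so is every $\Map(K,Z)$, so local spaces are cartesian closed. Hence the category $\dcal_S$ of based $S$-local spaces is weakly differentiable. By Bousfield \cite{B1}, this includes localisation at any homology theory.

These categories need not be differentiable. For mod $p$ homology, the local colimit of the spaces $K(\mathbb Z/p^r,1)$ is $K(\mathbb Z_p,2)$. The local colimit of their loop spaces is the discrete space $\mathbb Z/p^\infty$, rather than $K(\mathbb Z_p,1)$.
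\end{example}

\subsection{Smash products of derivatives}

The functor $\ell$ need not be compatible with $\otimes$. Weak differentiability makes it so on the objects we need.

\begin{proposition}\label{prop:kunneth}
Let $\dcal$ be weakly differentiable and let $T_1,\dots,T_k$ partition $T$. Let $f_i$ be a map of multi-reduced functors $\ccal^{T_i}\to\dcal$ such that $\ml(f_i)$ is an equivalence, for $1\leq i\leq k$. Then $\ell\big(\bigotimes_i\ml^\pcal(f_i)\big)$ is an equivalence.
\end{proposition}

\begin{proof}
\emph{Step 1.} For reduced $F\colon\ccal\to\dcal$ and $Z\in\dcal$, we claim that $\ml$ inverts $F\times Z\to P_1F\times Z$. Given $X\in\ccal$, let $j\colon\wcal\to\ccal$ be $K\mapsto K\wedge X$. It preserves finite colimits. By the colimit formula in $\Sp(\dcal)$, applied to reduced summands, $\ml$ commutes with precomposition by $j$. Hence so does $P_1$ on reduced functors. The claim at $X=j(S^0)$ now follows from Definition \ref{def:weak}.

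\emph{Step 2.} Let $H\colon\ccal^{T_i}\to\dcal$ be multi-reduced. By Lemma \ref{lem:basic}(1), applying $P_1$ in one variable preserves the properties of being reduced or $1$-excisive in another. So $H\to\Omega^\infty\ml(H)$ is obtained by applying $P_1$ in each variable in turn.

Let $Z$ be any $\dcal$-valued functor of the variables in $T\setminus T_i$, and take the product of one of these steps with $Z$. Fix all variables except the one being linearised. Then $Z$ is constant, so by Step 1 the product is inverted by $\ml$ in that variable. It is therefore inverted by $\ml$ on $\ccal^T$. This gives an equivalence
\[
\ml(H\times Z)\longrightarrow\ml\big(\Omega^\infty\ml(H)\times Z\big).
\]
It follows that $\ml(f_i\times Z)$ is an equivalence. Changing one factor at a time, so is $\ml(\prod_if_i)$.

\emph{Step 3.} For multi-reduced $H_i\colon\ccal^{T_i}\to\dcal$, the functor $\Sigma^\infty_\pcal\prod_iH_i$ is naturally the sum of the $\bigotimes_{i\in I}\Sigma^\infty_\pcal H_i$ over non-empty $I\subseteq\{1,\dots,k\}$. By Lemma \ref{lem:smash}, $\ml^\pcal(\prod_iH_i)\simeq\bigotimes_i\ml^\pcal(H_i)$. Apply $\ell$ and use Step 2.
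\end{proof}

\section{A Hurewicz theorem for derivatives}\label{sec:hurewicz}

We now compare the derivatives of $F$ with those of $\Sigma^\infty F$. By Lemma \ref{lem:basic}(2), the unit $F\to\Omega^\infty\Sigma^\infty F$ induces a \textbf{Hurewicz map}
\[
h_F\colon\partial_nF\longrightarrow\partial_n(\Sigma^\infty F).
\]
Since $\crs_n\Sigma^\infty F$ is the multi-reduced summand of $\Sigma^\infty F^\vee$, this is the map $\ml(\crs_nF)\to\ml(F^\vee)$. In particular $h_F=\ell\,h_F^\pcal$. We first show that the cofibre of $h_F^\pcal$ is built from lower derivatives. No equivariance is needed here. We write $X_T$ for $(X_t)_{t\in T}$.

\begin{lemma}\label{lem:filtration}
For reduced $F\colon\ccal\to\pcal$, the cofibre of $h_F^\pcal$ has a finite filtration, natural in $F$, whose quotients are naturally finite sums of shifts of the functors
\begin{equation}\label{eq:decomp}
\bigotimes_{T\in\pi}\partial^\pcal_{|T|}F(X_T),
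\end{equation}
where $\pi$ is a partition of $\{1,\dots,n\}$ into at least two blocks.
\end{lemma}

\begin{proof}
All constructions in this proof are in $\pcal$, so we omit the superscript. Call a finite sum of shifts of the functors \eqref{eq:decomp} \emph{decomposable}.

If a based map $E\to B$ has fibre $K$ and a section, then loop multiplication gives a natural equivalence $\Omega K\times\Omega B\to\Omega E$. Applying this to the maps that collapse $X_1,\dots,X_n$ in turn, we obtain
\[
\Omega F^\vee\simeq\prod_{\emptyset\neq T\subseteq\{1,\dots,n\}}N_T,
\qquad N_T=\Omega\crs_{|T|}F(X_T).
\]
The factor $\Omega\crs_nF$ is included by the canonical map. So $\Sigma^\infty\Omega F^\vee$ is the sum of the smash products of all non-empty families of distinct $\Sigma^\infty N_T$. Its $r^{th}$ smash power is a finite sum of smash products with at least $r$ such factors, now allowing repetition. In the variables $X_T$ we have $\ml(N_T)\simeq\Sigma^{-1}\partial_{|T|}F$. Lemma \ref{lem:smash} gives the following.
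\begin{enumerate}
\item[(a)] The cofibre of $\ml(\Omega\crs_nF)\to\ml(\Omega F^\vee)$ is decomposable.
\item[(b)] For $r\geq2$, $\ml\big((\Omega F^\vee)^{\wedge r}\big)$ is decomposable, and it is zero for $r>n$.
\end{enumerate}

Let $F^0\to F$ be the objectwise inclusion of the base point component. It is an equivalence after looping, so it is a $\partial_k$-equivalence for all $k$. By Theorem \ref{thm:classical}(4) it is a $P_n$-equivalence. Hence so is $\Sigma^\infty F^0\to\Sigma^\infty F$, and therefore $\ml((F^0)^\vee)\simeq\ml(F^\vee)$.

The functor $(F^0)^\vee$ is the objectwise bar construction on $\Omega F^\vee$. Its skeletal filtration $B_1\to B_2\to\cdots$ is natural, with $B_1=\Sigma\Omega F^\vee$ mapping to $F^\vee$ by the counit, and with $B_r/B_{r-1}\simeq\Sigma^r(\Omega F^\vee)^{\wedge r}$. Since $\ml$ preserves colimits, (b) gives $\ml(B_n)\simeq\ml(F^\vee)$. The counit $\Sigma\Omega\crs_nF\to\crs_nF$ is inverted by $\ml$, because $\ml$ commutes with $\Sigma$ and $\Omega$ on multi-reduced functors. By naturality of the counit, $h_F$ is therefore the composite
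\[
\ml(\Sigma\Omega\crs_nF)\to\ml(B_1)\to\ml(B_2)\to\dots\to\ml(B_n).
\]
The first map has decomposable cofibre by (a), and the others do by (b).
\end{proof}

\begin{theorem}\label{thm:hurewicz}
Let $\dcal$ be weakly differentiable. Let $f\colon F\to G$ be a map of reduced functors $\ccal\to\dcal$ which is a $\partial_k$-equivalence for $1\leq k<n$. Then the square below is cartesian.
\[
\xymatrix{
\partial_nF\ar[r]\ar[d]_{h_F}&\partial_nG\ar[d]^{h_G}\\
\partial_n(\Sigma^\infty F)\ar[r]&\partial_n(\Sigma^\infty G)}
\]
\end{theorem}

\begin{proof}
By stability it suffices to compare the vertical cofibres. Apply the exact functor $\ell$ to the filtrations of Lemma \ref{lem:filtration}. Every block $T$ in \eqref{eq:decomp} has fewer than $n$ elements, so $\ml(\crs_{|T|}f)$ is an equivalence. By Proposition \ref{prop:kunneth}, $f$ induces an equivalence on each filtration quotient.
\end{proof}

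\section{Capturing the homogeneous functors}\label{sec:main}

We can now prove the main result. The method is to build a candidate for $P_nF$ from $P_{n-1}F$ using only stable calculus and a fibre, and then to check its universal property on derivatives. The homotopy orbits in the definition of $\Psi$ are formed in $\Sp(\dcal)$.

\begin{theorem}\label{thm:main}
Let $\ccal$ be a small pointed $\infty$-category with finite colimits, let $\dcal$ be weakly differentiable and let $n\geq1$.
\begin{enumerate}
\item A map of reduced functors $\ccal\to\dcal$ is a $P_n$-equivalence if and only if it is a $\partial_k$-equivalence for $1\leq k\leq n$. The functor $P_n$ is left exact on reduced functors.
\item For reduced $F$ there is a natural fibre sequence
\[
P_nF\longrightarrow P_{n-1}F\longrightarrow\Psi(\Sigma\partial_nF).
\]
In particular, $D_nF(X)\simeq\Omega^\infty\big(\partial_nF(X,\dots,X)_{h\Sigma_n}\big)$.
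\item The derivative $\partial_n\colon\Homog_n(\ccal,\dcal)\to\SymLin_n(\ccal,\Sp(\dcal))$ is an equivalence with inverse $\Psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$. Let $F$ be reduced and put $G=P_{n-1}F$. The map $F\to G$ is a $\partial_k$-equivalence for $1\leq k<n$, by induction or vacuously. Working in the stable, hence differentiable, category $\Sp(\dcal)$, define
\[
B=P_n\big(\mathrm{cofibre}(\Sigma^\infty F\to\Sigma^\infty G)\big).
\]
We have a diagram, natural in $F$:
\[
\xymatrix{
F\ar[r]\ar[d]&\Omega^\infty\Sigma^\infty F\ar[r]\ar[d]&{*}\ar[d]\\
G\ar[r]&\Omega^\infty\Sigma^\infty G\ar[r]&\Omega^\infty B.}
\]
For $k\leq n$, the functor $\partial_k$ makes the left square cartesian by Theorem \ref{thm:hurewicz}. It makes the right square cartesian by Lemma \ref{lem:basic}(2) and Theorem \ref{thm:classical}(4). So there are fibre sequences of symmetric multilinear functors
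\begin{equation}\label{eq:fibre}
\partial_kF\longrightarrow\partial_kG\longrightarrow\partial_kB\qquad(1\leq k\leq n).
\end{equation}

Let $QF$ be the fibre of $G\to\Omega^\infty B$. It is reduced and $n$-excisive. The diagram gives a natural map $\eta_F\colon F\to QF$. By \eqref{eq:fibre} and the left exactness of $\partial_k$, this map is a $\partial_k$-equivalence for $k\leq n$. By naturality and two-out-of-three, so is $Q\eta_F$. Lemma \ref{lem:basic}(3) now shows that $Q\eta_F$ is always an equivalence, and that $\eta_F$ is an equivalence when $F$ is $n$-excisive. In particular $\eta_{QF}$ is an equivalence. By the characterisation of localisations \cite[Proposition 5.2.7.4]{HTT}, $Q$ is the reflection onto the reduced $n$-excisive functors. That is, $Q\simeq P_n$.

Thus $F\to P_nF$ is a $\partial_k$-equivalence for $k\leq n$. Together with Lemma \ref{lem:basic}(3), this proves the first claim of (1). For a finite diagram of reduced functors, $P_n(\lim F_i)\to\lim P_nF_i$ is then a $\partial_k$-equivalence for $k\leq n$ between $n$-excisive functors. It is therefore an equivalence, which completes (1).

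By \eqref{eq:fibre}, $\partial_kB=0$ for $k<n$. Since $\partial_nG=0$, we also have $\partial_nB\simeq\Sigma\partial_nF$. By Theorem \ref{thm:classical} for $\Sp(\dcal)$, the functor $B$ is $n$-homogeneous and $\Omega^\infty B\simeq\Psi(\Sigma\partial_nF)$. This proves (2).

For (3), let $M$ be symmetric multilinear. By Theorem \ref{thm:classical} for $\Sp(\dcal)$ and Lemma \ref{lem:basic}(2), the functor $\Psi M$ is reduced and $n$-excisive, $\partial_k\Psi M=0$ for $k<n$, and $\partial_n\Psi M\simeq M$ naturally. By (1) in degree $n-1$, or by reducedness if $n=1$, it is $n$-homogeneous. Conversely, if $F$ is $n$-homogeneous then (2) gives a natural equivalence $F\simeq D_nF\simeq\Psi\partial_nF$.
\end{proof}

When $\ccal=\wcal$, evaluation at $(S^0,\dots,S^0)$ identifies symmetric multilinear functors with objects of $\Sp(\dcal)$ with a $\Sigma_n$-action. So these classify the $n$-homogeneous functors $\wcal\to\dcal$.

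\section{Local differentiation is a Quillen equivalence}\label{sec:quillen}

In this section we construct the model categories of Figure \ref{fig:quillen} and prove that the adjunction between them is a Quillen equivalence. Fix a set $S$ as in Example \ref{ex:local}. We may assume that it consists of inclusions of CW pairs. We take $\dcal=\dcal_S$ and $\pcal=\scal_*$, with reflection $L_S\colon\scal_*\to\dcal_S$. Thus $\partial^\pcal_k$ is the ordinary derivative, and $\ell$ is the reflection onto those $\Omega$-spectra whose spaces are $S$-local.

\subsection{Model category background}

The category $\WTop$ consists of based continuous functors from finite based CW complexes to based spaces. Put $\wcal_n(X,Y)=\wcal(X,Y)^{\wedge n}$ with the permutation action. The category $\devcat$ consists of the enriched functors from $\wcal_n$ to based $\Sigma_n$-spaces. The derivative is $\diff_nF(X)=\Nat(\wcal_n(X,-),F)$. Its left adjoint $(-)/\Sigma_n\circ\text{map-diag}^*$ sends $E$ to $X\mapsto E(X)/\Sigma_n$. Let $I$ be the set of maps $S^{m-1}_+\to D^m_+$. We use the following results of Barnes and Eldred \cite{BE}.

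\begin{enumerate}
\item[(B1)] The cross effect model structure on $\WTop$ is proper, with objectwise weak equivalences. Its cofibrations are objectwise closed inclusions, and they include $\wcal_k(X,-)\wedge i$ for every $k\geq1$ and cofibration $i$. For fibrant $F$, $\diff_nF(X)\simeq\crs_nF(X,\dots,X)$. There is a cofibrantly generated left localisation $\WTop_{\nexs}$ whose fibrant objects are the cross effect fibrant $n$-excisive functors \cite[3.6--3.9 and 3.14]{BE}.
\item[(B2)] The model category $\devcat_{\stable}$ is proper and cofibrantly generated, with generating cofibrations $\wcal_n(X,-)\wedge(\Sigma_n)_+\wedge i$ for $i\in I$. Its weak equivalences between fibrant objects are objectwise \cite[Proposition 4.12]{BE}.
\item[(B3)] The functor $\diff_n\colon\WTop_{\nexs}\to\devcat_{\stable}$ is right Quillen. It is a Quillen equivalence on the right localisation of $\WTop_{\nexs}$ at the $D^\pcal_n$-equivalences \cite[3.19, 6.4 and 6.6]{BE}.
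\end{enumerate}

The cross effect model structure presents the $\infty$-category of reduced functors $\wcal\to\scal_*$. Indeed, the comparison functor preserves colimits and the functors $\wcal(X,-)$, and on both sides these generate under colimits and corepresent the evaluations.

We localise using the following theorem of Bousfield \cite[Theorem 9.3]{B2} and its dual.

\begin{theorem}\label{thm:bousfield}
Let $\alpha\colon\mathrm{Id}\to Q$ be a coaugmented endofunctor of a proper model category. Suppose that:
\begin{enumerate}
\item[(A1)] $Q$ preserves weak equivalences;
\item[(A2)] $\alpha_{QX}$ and $Q\alpha_X$ are weak equivalences for all $X$;
\item[(A3)] $Q$-equivalences are preserved by base change along any fibration $X\to Y$ of fibrant objects for which $\alpha_X$ and $\alpha_Y$ are weak equivalences.
\end{enumerate}
Then there is a proper model structure with the same cofibrations and with weak equivalences the $Q$-equivalences. Its fibrations are the old fibrations whose naturality square for $\alpha$ is a homotopy pullback.
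\end{theorem}

The three conditions hold whenever $\alpha$ models a left exact reflection of the underlying $\infty$-category.

\subsection{The local excisive and homogeneous model structures}

\begin{lemma}\label{lem:localderiv}
For reduced $F\colon\wcal\to\scal_*$, the map $\ell\,\partial_k^\pcal F\to\partial_k(L_SF)$ is an equivalence for all $k\geq1$.
\end{lemma}

\begin{proof}
The map $\Sigma_\pcal^\infty F\to\Sigma_\pcal^\infty L_SF$ is an objectwise $\ell$-equivalence, so it induces $\ell$-equivalences on derivatives. The $\ell$-acyclic spectra are closed under shifts and colimits, so a smash product of $\ell$-equivalences is an $\ell$-equivalence. By induction on $k$ and Lemma \ref{lem:filtration}, $F\to L_SF$ induces an $\ell$-equivalence on the cofibres of the $k^{th}$ Hurewicz maps. It does so on their targets, and hence on their sources.
\end{proof}

Let $\Lambda_n=P_nL_S$ be the reflection of reduced functors onto the objectwise $S$-local $n$-excisive ones.

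\begin{proposition}\label{prop:exs}
There is a proper model structure $\WTop^S_{\nexs}$ with the cross effect cofibrations, whose weak equivalences are the maps inverted by $\ell\,\partial_k^\pcal$ for $1\leq k\leq n$. Its fibrant objects are the cross effect fibrant functors that are $n$-excisive and objectwise $S$-local.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main}(1) and Lemma \ref{lem:localderiv}, $\partial_k\Lambda_nF\simeq\ell\,\partial_k^\pcal F$ for $k\leq n$. The right side is left exact in $F$. By Lemma \ref{lem:basic}, $\Lambda_n$ is left exact and inverts exactly the stated maps.

Apply the small object argument to the generating acyclic cofibrations of $\WTop_{\nexs}$ together with the maps $\wcal(X,-)\wedge(s_+\mathbin{\Box}i)$. Here $s\in S$, $i\in I$, $X$ runs over a skeleton and $\Box$ is the pushout product. This is permitted because every space is small relative to inclusions \cite[Lemma 2.4.1]{Ho}. We obtain a natural map $\alpha\colon F\to Q_nF$ whose target is $n$-excisive and objectwise $S$-local. Each map used is a cofibration inverted by $\Lambda_n$, so by left properness $\alpha$ is inverted by $\Lambda_n$. Hence $\alpha$ models the reflection $\Lambda_n$, and Theorem \ref{thm:bousfield} applies.
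\end{proof}

\begin{proposition}\label{prop:homog}
There is a proper model structure $\WTop^S_{\nhomog}$ with the fibrations of $\WTop^S_{\nexs}$, whose weak equivalences are the maps inverted by $\ell\,\partial_n^\pcal$. It presents $\Homog_n(\wcal,\dcal_S)$. Every cross effect cofibration between functors with trivial $\Lambda_{n-1}$ is a cofibration in it.
\end{proposition}

\begin{proof}
Let $\Gamma F\to F$ be the objectwise homotopy fibre of $F\to Q_{n-1}F$, where $Q_0F=*$. Left exactness gives $\Lambda_n\Gamma F\simeq D_n\Lambda_nF$. We apply the dual of Theorem \ref{thm:bousfield} to $\Gamma$ on $\WTop^S_{\nexs}$. By Theorem \ref{thm:main}, the duals of (A1) and (A2) hold and the $\Gamma$-equivalences are as stated.

For the dual of (A3), consider a pushout in the $\infty$-category of reduced $n$-excisive functors to $\dcal_S$,
\[
\xymatrix{A\ar[r]^f\ar[d]_g&A'\ar[d]^{g'}\\ F\ar[r]^{f'}&F',}
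\]
where $A$ and $A'$ are $n$-homogeneous and $\partial_ng$ is an equivalence. We must show that $\partial_ng'$ is one too. The map $f$ is a $P_{n-1}$-equivalence, and hence so is $f'$. So Theorem \ref{thm:hurewicz} applies to both. It identifies the cofibres of $\partial_nf$ and $\partial_nf'$ with those of $\partial_n\Sigma^\infty f$ and $\partial_n\Sigma^\infty f'$. The functor $\partial_n\Sigma^\infty$ preserves objectwise pushouts and inverts $P_n$-equivalences, so it takes our square to a pushout. Therefore so does $\partial_n$, and $\partial_ng'$ is an equivalence.

The resulting model category presents the image of the coreflection $D_n$, which is $\Homog_n(\wcal,\dcal_S)$. The last claim follows from the dual of the description of fibrations in Theorem \ref{thm:bousfield}.
\end{proof}

\subsection{The Quillen equivalence}

Consider the derived functor of $\diff_n$ and the functor $\partial^\pcal_n$ on reduced $n$-excisive functors to spaces. By (B3) and Theorem \ref{thm:classical}, both invert $D_n^\pcal F\to F$ and both restrict to equivalences on homogeneous functors. We may therefore identify the underlying $\infty$-category of $\devcat_{\stable}$ with $\SymLin_n(\wcal,\Sp)$ so that these two functors agree. If a fibrant object $E$ corresponds to $M$, then $E(X)\simeq\Omega^\infty M(X,\dots,X)$.

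\begin{lemma}\label{lem:stable}
There is a proper left localisation $\devcat^S_{\stable}$ whose fibrant objects are the stably fibrant objects that are objectwise $S$-local. It presents $\SymLin_n(\wcal,\Sp(\dcal_S))$.
\end{lemma}

\begin{proof}
Every tuple $(X_1,\dots,X_n)$ is a retract of the diagonal tuple on $X_1\vee\dots\vee X_n$, and suspending one variable of $M$ suspends its value. So a fibrant $E$ is objectwise $S$-local exactly when the corresponding $M$ takes values in $\Sp(\dcal_S)$. The reflection onto such $M$ is composition with $\ell$, which is exact. As in Proposition \ref{prop:exs}, it is modelled by the small object argument, applied to the generating acyclic cofibrations and the maps $\wcal_n(X,-)\wedge(\Sigma_n)_+\wedge(s_+\mathbin{\Box}i)$. Now use Theorem \ref{thm:bousfield}.
\end{proof}

\begin{theorem}\label{thm:quillen}
For every set $S$ and every $n\geq1$, the functor
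\[
\diff_n\colon\WTop^S_{\nhomog}\longrightarrow\devcat^S_{\stable}
\]
is the right adjoint of a Quillen equivalence.
\end{theorem}

\begin{proof}
By (B3), $\diff_n$ is right Quillen from $\WTop^S_{\nexs}$ to $\devcat_{\stable}$. Local spaces are closed under homotopy limits, so by (B1) it sends fibrant objects to fibrant objects of $\devcat^S_{\stable}$. A stable fibration between such objects is a fibration of the localisation. A right adjoint that preserves acyclic fibrations and fibrations between fibrant objects is right Quillen \cite[Proposition 8.5.4]{Hi}. Hence $\diff_n$ is right Quillen from $\WTop^S_{\nexs}$ to $\devcat^S_{\stable}$.

The model structures $\WTop^S_{\nexs}$ and $\WTop^S_{\nhomog}$ have the same acyclic cofibrations, so it remains to check the generating cofibrations. The left adjoint sends these to the maps $\wcal_n(X,-)\wedge i$. By Theorem \ref{thm:classical}(2), their sources and targets have trivial $P^\pcal_{n-1}$, and so trivial $\Lambda_{n-1}$. They are cofibrations by Proposition \ref{prop:homog}. Thus we have a Quillen pair.

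Under the identifications of Proposition \ref{prop:homog} and Lemma \ref{lem:stable}, its right derived functor sends $F\in\Homog_n(\wcal,\dcal_S)$ to $\partial_n^\pcal F$. This equals $\partial_nF$, because $\crs_nF$ is already multilinear and $S$-local. It is an equivalence by Theorem \ref{thm:main}(3).
\end{proof}

\begin{example}
Let $F\in\WTop$ and let $\Theta=\partial_n^\pcal F(S^0,\dots,S^0)$ be its ordinary derivative spectrum. By Lemma \ref{lem:localderiv} and Theorem \ref{thm:main}(2), the $n^{th}$ layer of the Taylor tower of $L_SF$ in $S$-local spaces is
\[
X\longmapsto\Omega^\infty\ell\big((\Theta\wedge X^{\wedge n})_{h\Sigma_n}\big).
\]
\end{example}

\section{The range of the theory}\label{sec:range}

We finish by determining when the approximations are left exact on all functors, reduced or not, and by showing that presentability alone does not give the classification.

\subsection{A criterion for left exactness}

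\begin{theorem}\label{thm:criterion}
For a presentable $\infty$-category $\dcal$, not necessarily pointed, the following are equivalent.
\begin{enumerate}
\item For every $F\colon\wcal\to\dcal$ and every $Z\to F(*)$, the map $F\times_{F(*)}Z\to P_1F\times_{F(*)}Z$ is a $P_1$-equivalence.
\item The functor $P_1$ is left exact on $\Fun(\wcal,\dcal)$.
\item The functor $P_n$ is left exact on $\Fun(\ccal,\dcal)$, for every $n\geq1$ and every small $\ccal$ with finite colimits and a terminal object.
\end{enumerate}
They hold if filtered colimits in $\dcal$ are stable under base change, for example if $\dcal$ is locally cartesian closed.
\end{theorem}

\begin{proof}
Clearly (3) implies (2). Constant functors are $1$-excisive, so (2) implies (1). The last sentence follows from Lemma \ref{lem:basechange}. We assume (1) and prove (3), first for pointed $\ccal$.

Let $\dcal_Y$ be the category of pointed objects of $\dcal_{/Y}$. A functor $F\colon\ccal\to\dcal$ with $F(*)=Y$ is a reduced functor to $\dcal_Y$. A cube in $\dcal_Y$ is cartesian exactly when it is cartesian in $\dcal$. For functors $F$ and $G$ to $\dcal_Y$, the space of maps between them is a fibre of
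\[
\Map(F,G)\longrightarrow\Map(F,Y)\times_{\Map(Y,Y)}\Map(Y,G),
\]
formed in $\Fun(\ccal,\dcal)$. As $Y$ is $n$-excisive, a map of functors to $\dcal_Y$ which is a $P_n$-equivalence in $\dcal$ is one in $\dcal_Y$. Hence $P_n$ is computed in $\dcal_Y$ as it is in $\dcal$. Products in $\dcal_Y$ are fibre products over $Y$, so (1) shows that $\dcal_Y$ is weakly differentiable.

Let $u\colon Y'\to Y$, with base change $u^*\colon\dcal_Y\to\dcal_{Y'}$. By (1), $u^*$ commutes with $P_1$ on reduced functors from $\wcal$. Precomposing as in Step 1 of Proposition \ref{prop:kunneth}, it does so on reduced functors from $\ccal$. By the first paragraph of Step 2 there, it commutes with $\Omega^\infty\ml$ on multi-reduced functors. It also commutes with cross effects, so it preserves $\partial_k$-equivalences. By Theorem \ref{thm:main}(1), it preserves $P_n$-equivalences of reduced functors. It preserves $n$-excisive functors too, so $u^*P_n\simeq P_nu^*$ on reduced functors.

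Now take $F_1\to F_0\leftarrow F_2$. Put $Y=F_1(*)\times_{F_0(*)}F_2(*)$, with projections $u_i\colon Y\to F_i(*)$. Since limits commute, $\lim_iF_i\simeq\lim_iu_i^*F_i$, and likewise for the $P_nF_i$. The $u_i^*F_i$ are reduced functors to $\dcal_Y$. Theorem \ref{thm:main}(1) gives
\[
P_n\lim_iF_i\simeq\lim_iP_nu_i^*F_i\simeq\lim_iu_i^*P_nF_i\simeq\lim_iP_nF_i .
\]
The terminal functor is $n$-excisive, so $P_n$ is left exact.

For general $\ccal$, let $\ccal_*$ be its category of pointed objects. The forgetful functor $\ccal_*\to\ccal$ preserves pushouts and the terminal object. So restriction along it commutes with $T_n$, and with $P_n$ by Lemma \ref{lem:transfinite}. Restriction preserves limits. It detects equivalences of $n$-excisive functors $G$, since $G\simeq T_nG$ and $X*U$ admits a base point for $U\neq\emptyset$. So the case of $\ccal$ follows from that of $\ccal_*$.
\end{proof}

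\subsection{A target for which the classification fails}

Fix a prime $p$ and a positive multiple $n$ of $p$. For a spectrum $A$, let $U(A)$ be the cofibre of the completion $A\to A^\wedge_p$. The functor $U$ is exact and accessible. Let $K$ be $p$-complete complex $K$-theory, and define $G\colon\wcal\to\Sp$ by
\[
G(X)=\big(K\otimes\Sigma^\infty(X^{\wedge n/p})^{\wedge p}\big)_{hC_p}.
\]
This is a colimit of $n$-homogeneous functors to spectra, so it is $n$-homogeneous.

\begin{lemma}\label{lem:defect}
There is a non-zero rational spectrum $R$ and a natural equivalence $UG(X)\simeq R\otimes\Sigma^\infty X^{\wedge n/p}$.
\end{lemma}

\begin{proof}
Put $Y=X^{\wedge n/p}$. The cofibre of the diagonal $Y\to Y^{\wedge p}$ is a finite free based $C_p$-complex. Its homotopy orbits are therefore finite, and their smash product with $K$ is $p$-complete. Since $U$ is exact and $Y$ is finite,
\[
UG(X)\simeq U(K\otimes\Sigma^\infty_+BC_p\otimes\Sigma^\infty Y)\simeq R\otimes\Sigma^\infty Y,
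\qquad R=U(K\otimes\Sigma^\infty_+BC_p).
\]
The spectrum $R$ is $p$-local and $p$ acts invertibly on it, so it is rational. The group $K_1(BC_p)\cong(\mathbb Z/p^\infty)^{p-1}$ is non-zero and divisible. So $K\otimes\Sigma^\infty_+BC_p$ is not $p$-complete, and $R\neq0$.
\end{proof}

\begin{theorem}\label{thm:counter}
There is a pointed presentable $\infty$-category $\dcal$ such that $\Homog_n(\wcal,\dcal)$ is not stable for any $n\geq2$. In particular, it is not equivalent to $\SymLin_n(\wcal,\Sp(\dcal))$.
\end{theorem}

\begin{proof}
Put $\Phi(A)=U(A)^{\otimes p}$. Let $\dcal(p)$ be the $\infty$-category of triples $(A,B,\Phi A\to B)$, where $A$ and $B$ are spectra. Its mapping spaces are
\begin{equation}\label{eq:maps}
\Map(A,A')\times_{\Map(\Phi A,B')}\Map(B,B').
\end{equation}
So it is pointed and its limits are computed componentwise. It is accessible, being a pullback of accessible categories along accessible functors \cite[Proposition 5.4.6.6]{HTT}. A diagram $(A_i,B_i)$ has a colimit, with components $A=\colim A_i$ and $\Phi A\sqcup_{\colim\Phi A_i}\colim B_i$. Thus $\dcal(p)$ is presentable.

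Let $p$ divide $n$. By \eqref{eq:maps}, a functor $(G_1,G_2,\Phi G_1\to G_2)$ from $\wcal$ to $\dcal(p)$ is $n$-homogeneous if $G_1$, $G_2$ and $\Phi G_1$ are $n$-homogeneous. By Lemma \ref{lem:defect},
\[
\Phi G(X)\simeq R^{\otimes p}\otimes\Sigma^\infty X^{\wedge n}
\]
is $n$-homogeneous and non-zero. Since $U$ is exact, $\Phi(G\oplus G)$ is a sum of $2^p$ copies of $\Phi G$. Put $H=(G,\Phi G,\mathrm{id})$. Then $H$ and the objectwise coproduct and product
\[
H\sqcup H=\big(G\oplus G,\ \Phi(G\oplus G)\big),\qquad
H\times H=\big(G\oplus G,\ \Phi G\oplus\Phi G\big)
\]
are all $n$-homogeneous. So the latter two are the coproduct and product in $\Homog_n(\wcal,\dcal(p))$. On second components, the canonical map $H\sqcup H\to H\times H$ projects onto two of the $2^p$ summands. It is not an equivalence, so $\Homog_n(\wcal,\dcal(p))$ is not stable.

Every $n\geq2$ has a prime factor, so the product $\dcal=\prod_p\dcal(p)$ has the required property.
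\end{proof}

\begin{remark}\label{rmk:nothomog}
Take $n=p$ and let $S$ define localisation at mod $p$ homology, so that $\ell$ is $p$-completion. By Theorem \ref{thm:main}(1) and Lemma \ref{lem:basic}(2), the functor $X\mapsto\Omega^\infty(G(X)^\wedge_p)$ is $p$-homogeneous as a functor to $\dcal_S$. By Lemma \ref{lem:defect}, its first derivative as a functor to spaces is $R\neq0$. So Theorem \ref{thm:quillen} classifies functors that are not homogeneous in the sense of \cite{BE}.
\end{remark}

\end{document}
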